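\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\UU}{\mathcal U}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Schur-Horn map in Hilbert space]{Connectivity and contractibility of the levels of the Schur-Horn map in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the orthogonal projections of the real or complex space $\ell^2$ with a prescribed diagonal $d$, in the operator norm topology. The main result says that if $\sum d_j(1-d_j)$ diverges, all homotopy groups of this space vanish, and that this fails whenever the sum is finite and non-zero. Over $\CC$, the space is path connected for every $d$ for which it is non-empty. The case $d_j=1/2$ answers a question of Giol, Kovalev, Larson, Nguyen, and Tener. The proof rests on a version of Kuiper's theorem for the orthonormal bases in which finitely many given operators have prescribed diagonals. We deduce the frame homotopy theorem in infinite dimensions, over both fields. In particular, the Parseval frames whose vectors have a given common norm form a space homeomorphic to $\ell^\infty$.
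\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\KK$ be $\RR$ or $\CC$ and let $e_1,e_2,\ldots$ be the standard basis of $\ell^2=\ell^2(\NN,\KK)$. The closed subspaces of $\ell^2$ form the Grassmannian
$${\rm Gr}(\ell^2)=\{P\in B(\ell^2)\mid P=P^*=P^2\}.$$
Like all spaces of operators in this paper, it carries the norm topology. The Schur-Horn map $\mu:{\rm Gr}(\ell^2)\to[0,1]^\NN$ sends $P$ to its diagonal $(\langle Pe_j,e_j\rangle)_j$. Its image was found by Kadison \cite{Ka}; see \cite{BJ} for real scalars. The answer is governed by
$$\Sigma(d):=\sum_j d_j(1-d_j).$$
If $\Sigma(d)=\infty$ then $d$ is in the image, and otherwise there is an integrality obstruction.

We are concerned with the topology of the levels $\mu^{-1}(d)$. In finite dimensions the complex levels are connected, by the theorem of Atiyah \cite{At} and Guillemin-Sternberg \cite{GS}, whereas the real ones need not be. Cahill, Mixon, and Strawn \cite{CMS} dealt with constant diagonals, thereby solving the frame homotopy problem of Larson and Dykema-Strawn \cite{DS}. Mare \cite{Ma1} proved that a level in ${\rm Gr}_k(\RR^n)$ is connected if the $n-k$ smallest entries of $d$ add up to at least 1. Further results, some of them on higher homotopy groups, can be found in \cite{NS, CNS, Ma2, BKNS}.

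Much less is known for $\ell^2$, where the levels are typically not even separable. Giol, Kovalev, Larson, Nguyen, and Tener considered $d=(\frac12,\frac12,\ldots)$. They joined by paths those projections in this level which satisfy a certain paving condition, see \cite[Thm.~8.1]{GKLNT}, and left open whether the whole level is path connected. Our main result answers this question and treats all diagonals. A space is called {\it weakly contractible} if it is non-empty, path connected, and has trivial homotopy groups.

\begin{thm}\label{main} Let $d\in[0,1]^\NN$.

(a) If $\Sigma(d)=\infty$ then $\mu^{-1}(d)$ is weakly contractible, both for $\KK=\RR$ and for $\KK=\CC$. If $\inf d_j>0$ and $\sup d_j<1$, it is contractible.

(b) If $0<\Sigma(d)<\infty$ and $\mu^{-1}(d)$ is non-empty, then it is compact and not weakly contractible. It is path connected if $\KK=\CC$.
\end{thm}

\begin{rem} For the diagonal $d$ of a point of ${\rm Gr}_k(\RR^n)$, let $\kappa$ be the sum of the $n-k$ smallest entries. Then $\kappa$ is also the sum of $1-d_j$ over the other $k$ entries, so $\Sigma(d)\le2\kappa$. Mare's criterion therefore applies as soon as $\Sigma(d)\ge 2$, and the hypothesis in (a) is a limiting form of it.
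\end{rem}

Item (a) comes from results about general operators. Let $H$ be a separable infinite-dimensional Hilbert space over $\KK$. We use the word ``unitary'' for both fields. The space $\UU$ of unitary maps $U:\ell^2\to H$ is the space of orthonormal bases $u_j=Ue_j$ of $H$. By Kuiper's theorem \cite{Ku}, it is contractible. For a tuple $A=(A_1,\ldots,A_m)$ of bounded self-adjoint operators on $H$, not assumed to commute, set
$$q(v)=(\langle A_1v,v\rangle,\ldots,\langle A_mv,v\rangle)\in\RR^m,\qquad \mu_A(U)=(q(u_j))_{j}.$$
The {\it essential numerical range} $W_e(A)$ consists of the limits of $q$ along weakly null sequences of unit vectors. For $m=1$ it is the convex hull of the essential spectrum $\sigma_e(A)$.

\begin{thm}\label{tuples} Let $\Omega$ be a compact subset of the interior of $W_e(A)$ and give $\Omega^\NN$ the uniform metric. There is a continuous map $r:\UU\times\Omega^\NN\to\UU$ such that $\mu_A(r(U,d))=d$, and $r(U,d)=U$ whenever $\mu_A(U)=d$. In particular, for each $d\in\Omega^\NN$ the level $\mu_A^{-1}(d)$ is a retract of $\UU$, hence contractible.
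\end{thm}

A new feature appears when $d$ approaches the boundary. Let $m=1$ and assume that the least and the greatest point of the spectrum, $a<b$, both belong to $\sigma_e(A)$. Call an endpoint $c\in\{a,b\}$ {\it isolated} if it is an isolated point of $\sigma_e(A)$. In this case we fix a closed interval centered at $c$ which contains no other point of $\sigma_e(A)$ and whose ends are outside the spectrum, and denote by $E_c$ its spectral projection. Given $d\in(a,b)^\NN$, we say that $U\in\UU$ is {\it ample} if
\begin{equation}\label{ample}\sum_j|c-d_j|\,\|E_cu_j\|^2=\infty\end{equation}
for each isolated endpoint $c$. An isolated endpoint $c$ is {\it exceptional} if for some $\varepsilon>0$ the set $I=\{j\mid |c-d_j|<\varepsilon\}$ is infinite and $\sum_{j\in I}|c-d_j|<\infty$.

\begin{thm}\label{single} With $A$ and $d$ as above, set $\delta_j=\min\{d_j-a,b-d_j\}$ and assume that $\sum\delta_j=\infty$. Then the ample bases form an open and closed subset of $\mu_A^{-1}(d)$ which is weakly contractible. This subset is the whole level if no endpoint is exceptional, and also if the spectrum of $A$ is $\{a,b\}$.
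\end{thm}

At an exceptional endpoint there is a Fredholm index, which may disconnect the level even over $\CC$. Thus the connectivity theorem of Atiyah and Guillemin-Sternberg holds for the Grassmannian of $\ell^2$, but fails for its manifold of two-step flags, see Example \ref{flag}.

\begin{rem} Over $\CC$, the levels in Theorems \ref{tuples} and \ref{single} were known to be non-empty. This is due to Herrero \cite{He} for one operator and diagonals away from the boundary, and to M\"uller and Tomilov \cite{MT} for tuples under the Blaschke-type condition $\sum{\rm dist}(d_j,\partial W_e(A))=\infty$. Thm.~\ref{tuples} also provides a basis which depends norm-continuously on $d$. For related selection results, see \cite{BS} (measurable selections in Kadison's theorem) and \cite{Ta} (path lifting for matrices).
\end{rem}

The idea of the proofs is as follows. If a projection $G$ of $H$ has infinite rank, but all $\|Gu_j\|$ are small, then changing $U$ on the range of $G$ hardly affects the diagonal. We find such a $G$ whose range contains enough vectors on which $q$ takes any desired value. All the $u_j$ are then rotated towards such vectors at once, by a single unitary. This corrects the diagonal up to a much smaller error, and one iterates. The main difficulty is to choose everything continuously in $U$, with errors that are small compared to the distances $\delta_j$.

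Several ingredients have precedents. Adjusting a diagonal entry by means of a distant vector is familiar from \cite{He, MT}. Making room in an infinite-dimensional subspace is the starting point of \cite{Ku}. The projections $G$ resemble the ghost projections of coarse geometry \cite{Ro}, and our index is akin to the essential codimension used in \cite{KL}. The connectivity claim in Thm.~\ref{main} (b) is proved by the eigenstep method of \cite{CMS}.

Two points remain open. When $\Sigma(d)=\infty$ and $d$ accumulates at 0 or 1, we do not know whether the level is contractible rather than just weakly contractible. When $\Sigma(d)<\infty$, we do not decide which real levels are connected.

The last section concerns frames. A {\it Parseval frame} in $H$ is a sequence of vectors $f_j=Fe_j$, where $F:\ell^2\to H$ satisfies $FF^*=1$. We show that the Parseval frames with $\|f_j\|^2=d_j$ form a path connected space, if there are any, whenever $\KK=\CC$ or $\Sigma(d)=\infty$. If $d$ stays away from 0 and 1, this space is homeomorphic to $\ell^\infty$. We also treat frames with a prescribed frame operator.

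\section{Preliminaries}\label{prelim}

\subsection{The two situations}
In Sections \ref{prelim}--\ref{correct} we treat two situations in parallel.
\begin{itemize}
\item[(I)] The situation of Thm.~\ref{tuples}. Cover $\Omega$ by the interiors of finitely many closed cubes contained in $W_e(A)$, let $\Pi$ be their convex hull, and set $\delta_j=\delta:={\rm dist}(\Omega,\partial\Pi)$ for all $j$.
\item[(II)] The situation of Thm.~\ref{single}, with $\Pi=[a,b]$.
\end{itemize}
In both cases the vertices $w_p$ of the polytope $\Pi$ lie in $W_e(A)$, and $\Pi$ contains the closed ball with center $d_j$ and radius $\delta_j$. By triangulating $\Pi$ one obtains continuous functions $c_p:\Pi\to[0,1]$ with $\sum_pc_p=1$ and $\sum_pc_p(y)w_p=y$. The letter $C$ and the symbol $O(\cdot)$ refer to constants which depend only on $A$, $\Pi$, and the sequence $(\delta_j)$. We set
$$q_j(v)=\langle(A-d_j)v,v\rangle=q(v)-\|v\|^2d_j,\qquad \err(U)=\sup_j\frac{|q_j(u_j)|}{\delta_j},$$
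where $(A-d_j)v$ is understood as an $m$-tuple of vectors. In situation (I), $\err$ is a bounded continuous function of $(U,d)$. In situation (II) it is in general not continuous and may be infinite.

The following consequence of the definition of $W_e(A)$ will be used repeatedly.
\begin{itemize}
\item[(W)] Given $w\in W_e(A)$, there are unit vectors $v$ with $q(v)$ arbitrarily close to $w$, which are orthogonal to a given finite set and have arbitrarily small inner products with all vectors of a given compact set.
\end{itemize}

\begin{lem}\label{elem} (a) For any unit vector $v$ one has $\|(A-d_j)v\|^2\le C(\delta_j+|q_j(v)|)$.

(b) If $\|(A-d_j)z\|=O(\sqrt{\delta_j})$ and $\|\xi\|\le t\sqrt{\delta_j}$ with $t=O(1)$, then $q_j(z+\xi)=q_j(z)+O(t\delta_j)$.
\end{lem}

\begin{proof} Item (a) is trivial in situation (I). In situation (II), say that $\delta_j=d_j-a$. Since $0\le A-a\le b-a$,
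$$\|(A-a)v\|^2\le(b-a)(q(v)-a)\le(b-a)(\delta_j+|q_j(v)|),$$
and $\|(A-d_j)v\|\le\|(A-a)v\|+\delta_j$. For (b), expand the quadratic form $q_j$.
\end{proof}

\subsection{The index at an isolated endpoint}

\begin{lem}\label{index} In situation (II), assume that $b$ is isolated, set $E=E_b$, and let $U\in\UU$ satisfy $\err(U)<\infty$.

(a) If $\sum_{d_j>b-\varepsilon}(b-d_j)=\infty$ for all $\varepsilon>0$, then (\ref{ample}) holds for $c=b$.

(b) Otherwise, fix $\varepsilon$ for which this sum is finite and set $I=\{j\mid d_j>b-\varepsilon\}$. The operator $T_U:\ell^2(I)\to\ran E$ obtained by restricting $EU$ has closed range and finite-dimensional kernel. Eq.~(\ref{ample}) holds for $c=b$ if and only if ${\rm ind}\,T_U=-\infty$. If $\err(U')<\infty$ and $\|U-U'\|<1$, then ${\rm ind}\,T_{U'}={\rm ind}\,T_U$.
\end{lem}

\begin{proof} We have $1-E\le C(b-A)$, hence
$$\|(1-E)u_j\|^2\le C(1+\err(U))(b-d_j).$$
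Thus $\|Eu_j\|^2\ge\frac12$ when $d_j$ is close to $b$, which proves (a).

In case (b), the estimate shows that $(1-E)U$ is Hilbert-Schmidt on $\ell^2(I)$. So $1-T_U^*T_U$ is of trace class. The series in (\ref{ample}) converges if and only if
$$\sum_{j\notin I}\|Eu_j\|^2=\tr(E-T_UT_U^*)$$
is finite. Since $T_UT_U^*$ and $T_U^*T_U$ are unitarily equivalent off their kernels, this happens if and only if $\dim\ker T_U^*<\infty$. Finally, $(1-t)T_U+tT_{U'}$ is a compact perturbation of the restriction of $(1-t)U+tU'$, which is bounded below for $0\le t\le1$. This is therefore a path of semi-Fredholm operators, and the index is constant along it.
\end{proof}

The same holds at $a$. Consequently:
\begin{equation}\label{locconst}
\begin{array}{c}\text{if $\err(U),\err(U')<\infty$ and $\|U-U'\|<1$,}\\ \text{then $U'$ is ample if and only if $U$ is.}\end{array}
\end{equation}

\subsection{Vectors which are spread out}
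For $h\in\ell^2$ define the norm
$$|h|_*=\inf_{h'\in\ell^2}\Big(\sup_j\frac{|h'_j|}{\sqrt{\delta_j}}+\|h-h'\|\Big).$$
Clearly $|h|_*\le\|h\|$ and $\sup_j|h_j|\le C|h|_*$. Moreover,
\begin{equation}\label{fourth}|h|_*\le2t,\quad\text{where } t^4=\sum_j|h_j|^4/\delta_j.\end{equation}
To see this, let $h'$ retain those coordinates of $h$ for which $|h_j|\le t\sqrt{\delta_j}$. The others satisfy $|h_j|^2\le|h_j|^4/(t^2\delta_j)$, so $\|h-h'\|\le t$.

A bounded operator $B:\ell^2\to\ell^2$ will be called {\it dominated} if $\sup_j\|B^*e_j\|^2/\delta_j<\infty$. In situation (I) every bounded operator is dominated.

\begin{lem}\label{random} Let $H'$ be a Hilbert space and $B:\ell^2\to H'$ a bounded operator which is not Hilbert-Schmidt. Let $T_1,\ldots,T_N:H'\to\ell^2$ be bounded operators such that all $T_iB$ are dominated. For any $\varepsilon>0$ there is a unit vector $g\in\ran B$ with $|T_ig|_*\le\varepsilon$ for all $i$.
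\end{lem}

\begin{proof} Set $\tau=\sum_{n\le L}\|Be_n\|^2$, which tends to infinity with $L$. Consider the random vector $g'=\tau^{-1/2}\sum_{n\le L}\pm Be_n$, with independent uniform signs. Then $\|g'\|^2$ has mean 1 and variance at most
$$2\tau^{-2}\sum_{n\le L}\|B^*Be_n\|^2\le2\|B\|^2/\tau.$$
Fix $i$ and let $\sigma_j^2={\mathbb E}|(T_ig')_j|^2$. By domination, $\sigma_j^2\le M\delta_j/\tau$ with $M$ independent of $j$ and $L$. Also, $\sum_j\sigma_j^2\le\|T_i\|^2$. A sum with random signs satisfies ${\mathbb E}|(T_ig')_j|^4\le3\sigma_j^4$, so
$${\mathbb E}\sum_j|(T_ig')_j|^4/\delta_j\le3M\|T_i\|^2/\tau.$$
By (\ref{fourth}) and the inequalities of Chebyshev and Markov, for large $L$ some choice of signs gives $\|g'\|\ge\frac12$ and $|T_ig'|_*\le\varepsilon/2$ for all $i$. Take $g=g'/\|g'\|$.
\end{proof}

\section{Reserves}\label{reserves}

Let $X$ be a metric space and $x\mapsto U_x$ a continuous map $X\to\UU$. In situation (I) we allow $d\in\Omega^\NN$ to depend continuously on $x$ as well. The parameter $x$ will often be omitted.

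\begin{dfn} Let $0<\eta\le1$. An {\it $\eta$-reserve} for $(U_x)$ consists of a continuous family of projections $G_x$ of $H$ and, for each vertex $w_p$ of $\Pi$, a continuous family of isometries $S_{x,p}:\ell^2\to H$. For each $x$, the ranges of the $S_{x,p}$ must be mutually orthogonal and contained in $\ran G_x$. The vectors $s_{j,p}=S_{x,p}e_j$ must satisfy, for all $x$, $j$, and $p\ne p'$:
\begin{itemize}
\item[(R1)] $\|Gu_j\|\le\eta\sqrt{\delta_j}$;
\item[(R2)] $|q(s_{j,p})-w_p|\le\eta\delta_j$ and $|\langle As_{j,p},s_{j,p'}\rangle|\le\eta\delta_j$;
\item[(R3)] $|\langle(A-d_j)u_j,s_{j,p}\rangle|\le\eta\delta_j$.
\end{itemize}
\end{dfn}

\subsection{Diagonals away from the boundary}

\begin{prop}\label{resI} In situation (I), every continuous family has an $\eta$-reserve, for any $\eta$.
\end{prop}

\begin{proof} Using (W), choose inductively orthonormal vectors $g_{n,p}$, $n\in\NN$, with $|q(g_{n,p})-w_p|\le\eta\delta$ and $\langle Ag,g'\rangle=0$ for any two distinct ones $g,g'$. Let $Y_p:\ell^2\to H$ be the isometry $e_n\mapsto g_{n,p}$. For any isometry $\Gamma$ of $\ell^2$, the operators $S_p=Y_p\Gamma$ satisfy (R2). Put $G=\sum_pS_pS_p^*$ and $A_0=1$. Call $\Gamma$ {\it $\varepsilon$-good} for $U$ if
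$$\|\Gamma^*Y_p^*A_lu_j\|\le\varepsilon\quad\text{for all $j$, $p$, and $0\le l\le m$.}$$
If $\varepsilon$ is a small enough multiple of $\eta$, this implies (R1) and (R3), whatever $d\in\Omega^\NN$ may be. It thus suffices to find, for each $\varepsilon>0$, a continuous family of isometries $\Gamma_x$ such that $\Gamma_x$ is $C\varepsilon$-good for $U_x$.

\smallskip
\noindent{\it Claim.} For any finite subset of $\UU$, any infinite $N\subset\NN$, and any $\varepsilon>0$, there is an isometry with range in $\ell^2(N)$ which is $\varepsilon$-good for all members of the subset.
\smallskip

Indeed, split $N$ into infinitely many infinite sets. Apply Lemma \ref{random}, with $B$ the coordinate projection of the $n$-th set. We get a unit vector $\gamma_n$ supported in that set, such that all coordinates of all the vectors $U^*A_lY_p\gamma_n$ have modulus at most $2^{-n}\varepsilon$. The isometry $e_n\mapsto\gamma_n$ is as claimed.

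Now take a locally finite partition of unity $(\phi_\alpha)$ on $X$ and points $x_\alpha$ such that $\|U_x-U_{x_\alpha}\|\le\varepsilon$ whenever $\phi_\alpha(x)>0$. Fix disjoint infinite sets $N_1,N_2,\ldots\subset\NN$. For each non-empty finite set $\sigma$ of indices, choose an isometry $\Gamma_\sigma$ with range in $\ell^2(N_{|\sigma|})$ which is $2^{-|\sigma|}\varepsilon$-good for all $U_{x_\alpha}$, $\alpha\in\sigma$. Consider the barycentric subdivision of our partition of unity,
$$\psi_\sigma=|\sigma|\cdot\max\Big\{0,\ \min_{\alpha\in\sigma}\phi_\alpha-\max_{\beta\notin\sigma}\phi_\beta\Big\},$$
where an empty maximum is 0. It is again a locally finite partition of unity. The sets $\sigma$ with $\psi_\sigma(x)>0$ form a chain, so their cardinalities are distinct. Hence
$$\Gamma_x=\sum_\sigma\sqrt{\psi_\sigma(x)}\,\Gamma_\sigma$$
is a continuous family of isometries. If $\alpha$ belongs to the smallest set of the chain, then $\Gamma_x$ is $\varepsilon$-good for $U_{x_\alpha}$. It is therefore $C\varepsilon$-good for $U_x$.
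\end{proof}

\subsection{Diagonals which approach the boundary}
In this subsection we are in situation (II). We assume that $X$ is compact and that each $U_x$ is ample, with $\err(U_x)\le1$.

\begin{lem}\label{diffuse} For $c\in\{a,b\}$ there is an equicontinuous sequence of maps $h_n$ from $X$ to the unit sphere of $\ell^2$ such that, uniformly in $x$,
$$|h_n(x)|_*\to0\quad\text{and}\quad q(U_xh_n(x))\to c.$$
\end{lem}

\begin{proof} By symmetry we may take $c=b$. Set $A_x=U_x^*AU_x$. For a real Lipschitz function $f$, the spectral theorem and Lemma \ref{elem} (a) give $\|(f(A_x)-f(d_j))e_j\|\le C_f\sqrt{\delta_j}$. Hence, for any bounded $B$,
$$\|(f(A_x)B)^*e_j\|\le|f(d_j)|\,\|B^*e_j\|+C_f\|B\|\sqrt{\delta_j}.$$
It follows that $f(A_x)B$ is dominated in each of the following cases:
\begin{itemize}
\item[(i)] $f(a)=f(b)=0$;
\item[(ii)] $f(a)=0$ and $B=\Lambda:={\rm Diag}(\sqrt{b-d_j})$;
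\item[(iii)] $B$ is dominated.
\end{itemize}

\noindent{\it Case 1: $b$ is not isolated.} Given $n$, choose a Lipschitz function $f$, supported in $(a,b)\cap(b-\frac1n,b)$, such that $f(A)$ is not compact. Let $U_{x_1},\ldots,U_{x_N}$ be a $\frac1n$-net in our family. By (i), Lemma \ref{random} applies to $B=f(A)U_{x_1}$ and $T_i=U_{x_i}^*$. It gives a unit vector $g_n\in\ran f(A)$ with $|U_x^*g_n|_*\le\frac2n$ for all $x$. As $q(g_n)\ge b-\frac1n$, we can take $h_n(x)=U_x^*g_n$.

\smallskip
\noindent{\it Case 2: $b$ is isolated.} Then $E=E_b$ is a Lipschitz function of $A$ which vanishes at $a$, and $(A-b)E$ is compact. Set $E_x=U_x^*EU_x$. Ampleness says precisely that $E_x\Lambda$ is not Hilbert-Schmidt. By (ii) and (iii), $E_yE_x\Lambda$ is dominated for all $x,y\in X$.

Take a partition of unity $\phi_1,\ldots,\phi_L$ and points $x_i$ such that $\|E_x-E_{x_i}\|\le\frac12$ whenever $\phi_i(x)>0$. Apply Lemma \ref{random} to $B=E_{x_i}\Lambda$ and to a $\frac1n$-net of the operators $E_y$. We obtain unit vectors $k_n^i\in\ran E_{x_i}$ with $\sup_x|E_xk_n^i|_*\le\frac2n$. In particular, each sequence $(k_n^i)_n$ is weakly null. The sets $\{E_xk\mid x\in X\}$ are compact. So, passing to subsequences, we may also assume that $|\langle E_xk_n^i,k_n^{i'}\rangle|\le\frac1n$ for all $x$ and all $i\ne i'$. The vectors
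$$\tilde h_n(x)=E_x\sum_i\phi_i(x)k_n^i$$
depend equicontinuously on $x$. They satisfy $|\tilde h_n(x)|_*\le\frac2n$ and $\|\tilde h_n(x)\|^2\ge\frac1{4L}-\frac1n$. For $n\ge8L$, let $h_n(x)$ be the normalization of $\tilde h_n(x)$. Then $U_xh_n(x)$ lies in $\ran E$ and tends weakly to 0, uniformly in $x$. Since $(A-b)E$ is compact, $q(U_xh_n(x))\to b$ uniformly.
\end{proof}

\begin{prop}\label{resII} For any $\eta$ there is an $\eta$-reserve with $G_x=U_xKU_x^*$, where $K$ is a projection of infinite rank which does not depend on $x$. It can be chosen along with an orthonormal sequence $(v_k^\circ)$ in $H$ such that, for all $x,j,k,p$,
\begin{equation}\label{circ}
|q_k(v_k^\circ)|\le\eta\delta_k,\qquad|\langle s_{j,p},v_k^\circ\rangle|+|\langle As_{j,p},v_k^\circ\rangle|\le\eta\,2^{-j-k}\sqrt{\delta_j\delta_k}.
\end{equation}
\end{prop}

\begin{proof} Let $(h_n)$ be one of the two sequences given by Lemma \ref{diffuse}.

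\smallskip
\noindent{\it Claim.} Let $\varepsilon>0$ and $n_0\in\NN$. For all large $n$ there is a projection $K'$, supported on a finite set of indices greater than $n_0$, such that $\|K'e_j\|\le\eta\sqrt{\delta_j}$ for all $j$ and $\|(1-K')h_n(x)\|\le3\varepsilon$ for all $x$.
\smallskip

By equicontinuity there are points $x_1,\ldots,x_L$ such that the $h_n(x_i)$ form an $\varepsilon$-net of $h_n(X)$ for every $n$. Set $t=\eta\varepsilon/\sqrt L$. Since $|h_n(x_i)|_*\to0$, for large $n$ there are vectors $h^i$, supported on finitely many indices greater than $n_0$, with
$$\|h^i-h_n(x_i)\|\le\varepsilon,\qquad|h^i_j|\le t\sqrt{\delta_j}.$$
Let $K'$ be the spectral projection of $T=\sum_i\langle\,\cdot\,,h^i\rangle h^i$ for $[\varepsilon^2,\infty)$. From $K'\le T/\varepsilon^2$ we get $\|K'e_j\|^2\le Lt^2\delta_j/\varepsilon^2=\eta^2\delta_j$. Also, $\|(1-K')h^i\|^2\le\|(1-K')T\|\le\varepsilon^2$. The claim follows.

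For $\varepsilon\le\frac16$ put $s'(x)=K'h_n(x)/\|K'h_n(x)\|$. Then $\|s'(x)-h_n(x)\|\le6\varepsilon$ and
\begin{equation}\label{equi}\|s'(x)-s'(y)\|\le4\|h_n(x)-h_n(y)\|.\end{equation}
Taking $\varepsilon$ small and $n$ large makes $q(U_xs'(x))$ uniformly as close to $c$ as we wish. If $Z\subset H$ is compact then so is $\bigcup_xU_x^*Z$. Hence taking $n_0$ large makes $|\langle U_xs'(x),z\rangle|$ as small as we wish, uniformly in $x\in X$ and $z\in Z$.

For $j=1,2,\ldots$ we now choose in turn $s_{j,1}$, $s_{j,2}$, and $v_j^\circ$. The first two have the form $U_xs'(x)$, for $c=w_1$ and $c=w_2$ respectively. Each new $K'$ is supported beyond all the earlier ones. The vector $v_j^\circ$ is provided by (W), as $d_j\in W_e(A)$. At each step, (R2), (R3), and (\ref{circ}) ask only for a value of $q$ close to a given one and for small inner products with a compact set that is already known. So they can be fulfilled.

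Let $K$ be the sum of all the $K'$. Their supports are disjoint, so $K$ is a projection and (R1) holds. For the same reason, $U_x^*S_{x,1}$ and $U_x^*S_{x,2}$ are isometries into $\ran K$ with orthogonal ranges, and the norm of $U_x^*S_{x,p}-U_y^*S_{y,p}$ is the supremum of the norms of its columns. Continuity thus follows from (\ref{equi}).
\end{proof}

\section{Correcting the diagonal}\label{correct}

Given an $\eta$-reserve and $y\in\Pi^\NN$, define an isometry $V_x(y):\ell^2\to\ran G_x$ by
$$V_x(y)e_j=v_j:=\sum_p\sqrt{c_p(y_j)}\,s_{j,p}.$$
It depends continuously on $x$ and, for the uniform metric, on $y$. By (R2) and (R3),
\begin{equation}\label{vj}q(v_j)=y_j+O(\eta\delta_j),\qquad\langle(A-d_j)u_j,v_j\rangle=O(\eta\delta_j).\end{equation}
The key step is the following.

\begin{lem}\label{step} Let $(U_x)$ be a continuous family with an $\eta$-reserve; in situation (II), assume that $\err(U_x)\le1$. Let $\theta:X\to[0,\frac\pi2]$ be continuous, with $\err(U_x)\cos^2\theta(x)\le\sin^2\theta(x)$. Then there is a continuous family $U'_x\in\UU$ such that
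$$\|U'_x-U_x\|\le\theta(x),\qquad\err(U'_x)\le C\eta\,\theta(x).$$
If $\theta(x)=\frac\pi2$, then $U'_x=V_x(d)$ on $U_x^*(\ker G_x)$.
\end{lem}

\begin{proof} Where $\theta=0$, put $U'=U$. Elsewhere, set
$$y_j=d_j-\cot^2\theta\cdot q_j(u_j).$$
Then $|y_j-d_j|\le\delta_j$, so $y\in\Pi^\NN$, and $y$ depends continuously on $x$. Let $V=V_x(y)$ and $J=VU^*(1-G)$. This is a partial isometry which maps $\ker G$ isometrically into $\ran G$. Define
$$R=\exp(\theta(J-J^*)),\qquad U'=RU.$$
We have $\|R-1\|\le\theta$, which also ensures the continuity of $U'$ at the points where $\theta=0$. On $\ker G$ one has $R=\cos\theta+\sin\theta\,J$. This gives the last assertion. It also gives $u'_j=z_j+\xi_j$, where
$$z_j=\cos\theta\,u_j+\sin\theta\,v_j,\qquad\xi_j=(R-\cos\theta-\sin\theta\,VU^*)Gu_j.$$
By (R1), $\|\xi_j\|\le3\theta\eta\sqrt{\delta_j}$. By (\ref{vj}) and the choice of $y_j$,
$$q_j(z_j)=\cos^2\theta\,q_j(u_j)+\sin^2\theta\,(y_j-d_j)+O(\theta\eta\delta_j)=O(\theta\eta\delta_j).$$
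Lemma \ref{elem} (a), applied to $u_j$ and $v_j$, shows that $\|(A-d_j)z_j\|=O(\sqrt{\delta_j})$. Item (b) of that lemma then yields $q_j(u'_j)=O(\theta\eta\delta_j)$.
\end{proof}

\begin{prop}\label{exact} Let $(U_x)$ be a continuous family and $\rho:X\to[0,\infty)$ a continuous function with $\err(U_x)\le\rho(x)$. In situation (II), assume that $X$ is compact, $\rho\le1$, and all $U_x$ are ample. Then there is a continuous family $\hat U_x\in\UU$ such that $\mu_A(\hat U_x)=d$ for all $x$, and $\hat U_x=U_x$ whenever $\rho(x)=0$. In situation (II), all $\hat U_x$ are ample.
\end{prop}

\begin{proof} Start with $U^{(0)}=U$ and $\rho_0=\rho$. Given $U^{(k)}$ and $\rho_k$, apply Lemma \ref{step} with $\theta_k=\arctan\sqrt{\rho_k}$. We use an $\eta_k$-reserve for $U^{(k)}$, provided by Prop.~\ref{resI} or Prop.~\ref{resII}, with $\eta_k$ so small that $\rho_{k+1}:=C\eta_k\theta_k\le4^{-k-1}$. This produces $U^{(k+1)}$ with $\err(U^{(k+1)})\le\rho_{k+1}$. The function $\rho_{k+1}$ is continuous and vanishes where $\rho$ does. In situation (II) we have $\theta_k\le\frac\pi4<1$, so $U^{(k+1)}$ is ample by (\ref{locconst}) and the process can continue.

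For $k\ge1$ we have $\|U^{(k+1)}-U^{(k)}\|\le2^{-k}$. The families therefore converge uniformly to a continuous family $\hat U$, which has the diagonal $d$. In situation (II) it is ample, again by (\ref{locconst}).
\end{proof}

\noindent{\it Proof of Theorem \ref{tuples}.} Apply Prop.~\ref{exact} to the tautological family over $X=\UU\times\Omega^\NN$, with $\rho=\err$. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{single}.} Denote by $Z$ the set of ample bases in $\mu_A^{-1}(d)$. By (\ref{locconst}), it is open and closed in the level. If no endpoint is exceptional, then at each isolated endpoint either Lemma \ref{index} (a) applies, or $I$ is finite and the index is $-\infty$. If the spectrum is $\{a,b\}$ and $\mu_A(U)=d$, both series (\ref{ample}) are equal to $\sum(d_j-a)(b-d_j)/(b-a)=\infty$. In these cases $Z$ is thus the whole level.

\smallskip
{\it Step 1. $Z$ is non-empty.} Fix a small $\eta$. By (W), there is an isometry $V:\ell^2\to H$ with $|q_j(Ve_j)|\le\eta\delta_j$. Choosing auxiliary vectors alternately with its columns, we can arrange that $\ran V$ is orthogonal to an infinite-dimensional subspace of $\ran E_c$, for each isolated endpoint $c$.

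Since $\sum\delta_j=\infty$, there are infinitely many disjoint finite sets $J_n$ with $\sum_{j\in J_n}\delta_j\ge\eta^{-2}$. Let $K$ be the projection onto the closed span of the vectors $\sum_{j\in J_n}\sqrt{\delta_j}\,e_j$. Then $\|Ke_j\|\le\eta\sqrt{\delta_j}$. Both $\ker K$ and its image under $V$ have infinite codimension, so some $U\in\UU$ agrees with $V$ on $\ker K$. We have $\|(U-V)e_j\|\le2\eta\sqrt{\delta_j}$, hence $\err(U)\le C\eta\le1$ by Lemma \ref{elem}.

In case (b) of Lemma \ref{index}, $U-V$ is Hilbert-Schmidt on $\ell^2(I)$. Thus $T_U$ is a compact perturbation of an operator with infinite-dimensional cokernel, and its index is $-\infty$. So $U$ is ample, and Prop.~\ref{exact} turns it into an element of $Z$.

\smallskip
{\it Step 2. Deforming a family.} Let $X$ be a compact metric space and $x\mapsto U_x$ a continuous map into $Z$. Take $K$, the reserve, and $(v_k^\circ)$ from Prop.~\ref{resII}, for a small $\eta$. Let $V^\circ$ be the isometry $e_k\mapsto v_k^\circ$ and set $V_x=V_x(d)$. We deform $(U_x)$ to a constant family in three stages.

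First apply Lemma \ref{step} over $X\times[0,\frac\pi2]$, with $\theta(x,t)=t$. This gives a homotopy along which $\err\le C\eta t$. It ends with a family $U'_x$ which agrees with $V_x$ on $\ker K$.

Next consider $Y=Y_{x,t}=\cos t\,V_x+\sin t\,V^\circ$, for $0\le t\le\frac\pi2$. From (\ref{circ}), (\ref{vj}), and Lemma \ref{elem} (a) we get $q_j(Ye_j)=O(\eta\delta_j)$ and $\|(A-d_j)Ye_j\|=O(\sqrt{\delta_j})$. From (\ref{circ}) we also get
$$\|Y^*Y-1\|\le C\eta,\qquad\|(Y^*Y-1)e_j\|\le C\eta\sqrt{\delta_j}.$$
Thus $\tilde Y=Y|Y|^{-1}$ is a homotopy of isometries from $V_x$ to $V^\circ$. The identity $\tilde Y-Y=\tilde Y(1+|Y|)^{-1}(1-Y^*Y)$ gives $\|(\tilde Y-Y)e_j\|\le C\eta\sqrt{\delta_j}$.

If $Y_0$ and $Y_1$ are nearby isometries, the unitary part of
\begin{equation}\label{polar}Y_1Y_0^*+(1-Y_1Y_1^*)(1-Y_0Y_0^*)\end{equation}
carries $Y_0$ to $Y_1$, and equals 1 when $Y_0=Y_1$. By subdividing $[0,\frac\pi2]$ we obtain a continuous family of unitaries $R_{x,t}$ with $R_{x,0}=1$ and $R_{x,t}V_x=\tilde Y_{x,t}$. The second stage is the homotopy $R_{x,t}U'_x$. It agrees with $\tilde Y_{x,t}$ on $\ker K$, so the $j$-th columns of the two differ by at most $2\eta\sqrt{\delta_j}$. By Lemma \ref{elem} (b), $\err\le C\eta$ throughout this stage.

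We have arrived at a family in the space of all unitaries which agree with $V^\circ$ on $\ker K$. This space is homeomorphic to the unitary group of $\ran K$, hence contractible by Kuiper's theorem. On it we have $\err\le C\eta$, as before. A contraction of this space is the third stage.

\smallskip
{\it Step 3. Returning to the level.} The three stages define a continuous extension of $(U_x)$ to the cone over $X$. It satisfies $\err\le\rho:=C\eta\min\{t,1\}$, where $t$ is the cone parameter and $t=0$ on $X$. Choose $\eta$ with $C\eta\le1$. By (\ref{locconst}), all members of the extended family are ample. Prop.~\ref{exact} replaces the extension by one with values in $Z$, without changing it on $X$. Taking for $X$ the spheres $S^0,S^1,\ldots$ finishes the proof. \hfill$\square$

\section{Proof of the main result}\label{proofmain}

We will use that a fiber bundle with contractible fiber over a metrizable space has a section, see \cite{Do}. In particular, principal bundles with contractible group over such spaces are trivial.

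\medskip
\noindent{\it Proof of Theorem \ref{main} (a).} If $d_j\in\{0,1\}$, then $Pe_j=d_je_j$ for all $P$ in the level. Discarding these indices, we may assume that $0<d_j<1$ for all $j$. Every $P\in\mu^{-1}(d)$ has infinite rank and infinite corank. Let $A$ be such a projection of $H$. The map
$$\mu_A^{-1}(d)\to\mu^{-1}(d),\qquad U\mapsto U^*AU,$$
is a principal bundle whose group ${\rm U}(\ran A)\times{\rm U}(\ker A)$ is contractible. Local sections exist because for $P'$ near $P$ the unitary part of $P'P+(1-P')(1-P)$ conjugates $P$ to $P'$. Hence $\mu^{-1}(d)$ is homeomorphic to a retract of $\mu_A^{-1}(d)$. Now apply Theorems \ref{single} and \ref{tuples}. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{main} (b).} An operator $0\le M\le1$ with diagonal $d$ is a projection if and only if the number
\begin{equation}\label{trace}\tr(M-M^2)=\Sigma(d)-\sum_{i\ne j}|M_{ij}|^2\end{equation}
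is zero. For $P$ in the level we have $\sum_{i:\,i\ne j}|P_{ij}|^2=d_j(1-d_j)$ for each $j$. So the off-diagonal parts of these $P$ are Hilbert-Schmidt, with uniformly small tails. It follows that the level is compact, and that on it entrywise convergence implies norm convergence.

Pick $i$ with $0<d_i<1$. Changing the sign of $e_i$ defines an involution of the level. Choose $n$ with $\sum_{j>n}d_j(1-d_j)<d_i(1-d_i)$. Since $|P_{ji}|^2\le d_j(1-d_j)$ for $j\ne i$, the vector $(P_{ji})_{j\le n,\,j\ne i}$ never vanishes. It is odd under the involution, so the level has an equivariant map to a finite-dimensional sphere. If the level were weakly contractible, extension over hemispheres would give equivariant maps into it from spheres of all dimensions. This contradicts the Borsuk-Ulam theorem.

Now let $\KK=\CC$. For an infinite Hermitian matrix $M$, let $M_n$ be its upper left $n\times n$ corner and $\lambda^n(M)$ the decreasing list of eigenvalues of $M_n$. We recall the classical bordering lemma, cf.~\cite[Sect.~4.3]{HJ} and \cite{CMS}. Assume that $M_n$ has the spectrum $\lambda^n$, which interlaces $\lambda^{n+1}$. Bordering $M_n$ with a column $\beta\in\CC^n$ and the diagonal entry $\sum\lambda^{n+1}_i-\sum\lambda^n_i$ produces the spectrum $\lambda^{n+1}$ if and only if, for each eigenvalue $\alpha$ of $M_n$, the component of $\beta$ in the $\alpha$-eigenspace has squared norm
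\begin{equation}\label{res}-{\rm Res}_{z=\alpha}\ \frac{\prod_i(z-\lambda_i^{n+1})}{\prod_i(z-\lambda_i^n)}.\end{equation}
These numbers are non-negative.

\smallskip
{\it Step 1. If $P,P'$ are in the level and $\lambda^n(P)=\lambda^n(P')$ for all $n$, they can be joined by a path in the level.} Assume that $P_n=P'_n$, as is the case for $n=1$. By (\ref{res}), a matrix $g\in{\rm U}(n)$ which commutes with $P_n$ carries the bordering column of $P$ to that of $P'$. The centralizer of $P_n$ in ${\rm U}(n)$ is connected. Conjugating $P$ along a path from 1 to $g$ in this centralizer preserves $P_n$, the diagonal, and all $\lambda^k$. At the end we have $P_{n+1}=P'_{n+1}$. The concatenation of these paths, for $n=1,2,\ldots$, converges entrywise to $P'$. This gives the desired path.

\smallskip
{\it Step 2. The general case.} For $P,P'$ in the level set $\lambda^n(t)=(1-t)\lambda^n(P)+t\lambda^n(P')$. These lists interlace, and the pattern of equalities among their entries is the same for all $0<t<1$. Hence the numbers (\ref{res}) are rational functions of $t$ on $(0,1)$.

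We construct successive borderings $M_n(t)$ with spectrum $\lambda^n(t)$, continuous on $(0,1)$ and semialgebraic near 0 and 1. Given $M_n(t)$, its spectral projections have the same two properties. So does a suitable unit vector in each eigenspace: normalize a non-vanishing column of the projection near each end of the interval, and interpolate in between. Eq.~(\ref{res}) then defines $M_{n+1}(t)$. Bounded semialgebraic functions have one-sided limits. We thus get an entrywise continuous path $M(t)$, $0\le t\le1$, with $\lambda^n(M(t))=\lambda^n(t)$. Its diagonal is $d$, and $0\le M(t)\le1$.

It remains to show that $M(t)$ is a projection. Put $\varphi(\lambda)=\sum_i\lambda_i(1-\lambda_i)$. By (\ref{trace}), $\tr(M(t)-M(t)^2)=\lim_n\varphi(\lambda^n(t))$, and this limit is 0 for $t=0,1$. Hence the $\ell^1$-distances from $\lambda^n(0)$ and $\lambda^n(1)$ to suitable decreasing lists of zeros and ones tend to 0. As $\lambda^n(0)$ and $\lambda^n(1)$ have the same sum, these two lists coincide for large $n$. Therefore $\varphi(\lambda^n(t))\to0$ for every $t$, and $M(t)$ is a path in the level. By Step 1, its ends can be joined to $P$ and $P'$. \hfill$\square$

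\section{Two examples}

\begin{ex} Let $\KK=\RR$. If all $d_j>0$ and $\sum d_j=1$, the level consists of the projections onto the lines spanned by $(\pm\sqrt{d_j})_j$. It is a Cantor set, so the last claim of Thm.~\ref{main} (b) fails over $\RR$. By contrast, $\mu^{-1}(\frac13,\frac13,\ldots)$ is contractible. This is so even though $d$ repeats the diagonal $(\frac13,\frac13,\frac13)$, whose level in ${\rm Gr}_1(\RR^3)$ consists of four points.
\end{ex}

\begin{ex}\label{flag} Let $A$ have the spectrum $\{0,\frac12,1\}$, each eigenvalue with infinite multiplicity. Take $d_{2n-1}=\frac14$ and $d_{2n}=1-2^{-n-1}$, for $n\ge1$. Then $\sum\delta_j=\infty$ and the endpoint 1 is exceptional.

Fix an integer $k\ge0$. Let $(g_n)$ be an orthonormal basis of a subspace of codimension $k$ in the 1-eigenspace. Let $(g'_n)$ be an orthonormal basis of an infinite-dimensional subspace of infinite codimension in the $\frac12$-eigenspace. The vectors
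$$u_{2n}=\sqrt{1-2^{-n}}\,g_n+\sqrt{2^{-n}}\,g'_n$$
are orthonormal and satisfy $q(u_{2n})=d_{2n}$. The compression of $A$ to their orthogonal complement has 0 and $\frac12$ in its essential spectrum. By Thm.~\ref{tuples}, this complement has an orthonormal basis $(u_{2n-1})$ with $q(u_{2n-1})=\frac14$. We obtain $U\in\mu_A^{-1}(d)$ with ${\rm ind}\,T_U=-k$, where $I$ is the set of even integers.

By Lemma \ref{index}, the level has infinitely many connected components, over either field. The orbit $\{U^*AU\mid U\in\UU\}$ is the manifold of two-step flags in $\ell^2$ with infinite-dimensional steps and quotient. Its level over $d$ is the base of a principal bundle with total space $\mu_A^{-1}(d)$ and connected group. So it has infinitely many components as well.
\end{ex}

\section{Application: spaces of frames in Hilbert space}

Let ${\mathcal F}^d$ be the space of all Parseval frames $F:\ell^2\to H$ with $\|Fe_j\|^2=d_j$ for all $j$. Since $\dim H=\infty$, it is empty unless $\sum d_j=\infty$, which we assume from now on.

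\begin{thm}\label{frames} (a) If $\KK=\CC$, then ${\mathcal F}^d$ is empty or path connected.

(b) Over either field, ${\mathcal F}^d$ is weakly contractible if and only if $\Sigma(d)$ is $0$ or $\infty$.

(c) Over either field, if $\inf d_j>0$ and $\sup d_j<1$, then ${\mathcal F}^d$ is homeomorphic to $\ell^\infty$.
\end{thm}

\begin{proof} The Gram map $F\mapsto F^*F$ makes ${\mathcal F}^d$ a principal ${\rm U}(H)$-bundle over $\mu^{-1}(d)$. By Kuiper's theorem it is trivial:
$${\mathcal F}^d\simeq\mu^{-1}(d)\times{\rm U}(H).$$
Items (a) and (b) now follow from Thm.~\ref{main}, since the level is a point when $\Sigma(d)=0$.

For (c) we use three classical results. Infinite-dimensional Banach spaces of the same density are homeomorphic \cite{To2}. A contractible metrizable manifold modelled on an infinite-dimensional Hilbert space is homeomorphic to that space \cite{HS}. The product of a complete absolute retract with an infinite-dimensional Hilbert space of at least the same density is homeomorphic to that Hilbert space \cite{To1}.

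By the first two results, ${\rm U}(H)$ and $\ell^\infty$ are homeomorphic to the Hilbert space of density $2^{\aleph_0}$. In particular, $\UU$ is an absolute retract. By Thm.~\ref{tuples} and Sect.~\ref{proofmain}, the complete metric space $\mu^{-1}(d)$ is homeomorphic to a retract of $\UU$. The third result finishes the proof.
\end{proof}

Equal-norm Parseval frames correspond to constant sequences $d_j=c\in(0,1]$. For $c<1$ they are covered by (c), and for $c=1$ they form $\UU$ itself.

Finally, let $\Phi$ be a positive invertible operator on $H$. Denote by ${\mathcal F}^d_\Phi(k)$ the space of all $F:\ell^2\to H$ with $FF^*=\Phi$, $\|Fe_j\|^2=d_j$, and {\it excess} $\dim\ker F=k$, where $0\le k\le\infty$. The excess is locally constant on the space of all frames.

\begin{prop} Assume that $\inf d_j>0$ and $\sup d_j<\max\sigma_e(\Phi)$. Then ${\mathcal F}^d_\Phi(\infty)$ is contractible. If also $\inf d_j>\min\sigma_e(\Phi)$, then for each finite $k$ the space ${\mathcal F}^d_\Phi(k)$ is a classifying space for ${\rm O}(k)$ or ${\rm U}(k)$, according to whether $\KK=\RR$ or $\KK=\CC$.
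\end{prop}

\begin{proof} Let $H'$ be a Hilbert space of dimension $k$ and $\pi:H\oplus H'\to H$ the projection. Set $A=\Phi\oplus0$. The map $U\mapsto\Phi^{1/2}\pi U$ is a principal ${\rm U}(H')$-bundle $\mu_A^{-1}(d)\to{\mathcal F}^d_\Phi(k)$, with local sections given by (\ref{polar}). The range $W_e(A)$ is $[0,\max\sigma_e(\Phi)]$ if $k=\infty$, and $[\min\sigma_e(\Phi),\max\sigma_e(\Phi)]$ otherwise. By Thm.~\ref{tuples}, the total space is contractible. For finite $k$ this is the assertion. For $k=\infty$ the bundle has a section, so its base is contractible too.
\end{proof}

\end{document}
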